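# A short proof of the bicriteria LZ77 parsing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farruggia, Ferragina, Frangioni and Venturini showed how to find, in near-linear time and linear space, an LZ77 parsing whose size exceeds the optimum for a given decompression-time budget by at most one phrase, and whose decompression time exceeds the budget by at most two phrases. We give a short, elementary proof, which also reduces two phrases to one. The only result we import is the construction of suffix and LCP arrays.

## 1. The theorem

### Setting

We use the model of [1]. Let $S[0..n)$ be a string, with $n\ge2$. Its *parsing graph* has vertices $0,\dots,n$ and two kinds of edges.

* Every pair $(i,i+1)$ is an edge, the *literal* $S[i]$.
* A pair $(i,j)$ with $j\ge i+2$ is an edge, a *copy*, if $S[i..j)$ also occurs at some position $p<i$. Its codeword consists of the distance $i-p$ and the length $j-i$, where $p$ is the largest such position.

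A *parsing* is a path from $0$ to $n$. Each edge has a size $s(i,j)$ and a decompression time $t(i,j)$. These are nonnegative integers, computable in constant time from the codeword. Their maxima are $s_{\max},t_{\max}\ge1$. Costs extend additively to paths and to multisets of edges.

We make the two standing assumptions of [1] (its Property 1 and Table 1).

* **Nesting.** If $(i,j)$ is an edge and $i\le i'<j'\le j$, then $(i',j')$ is an edge, and neither of its costs exceeds the corresponding cost of $(i,j)$.
* **Few values.** Each of $s$ and $t$ takes $O(\log n)$ distinct values.

Nesting holds when costs are nondecreasing in distance and length, and a literal costs no more than a copy containing it.

We work on a RAM whose words hold a position, a character or a cost, and we measure space in words. Given a budget $T$, put
$$\varphi^*=\min\{s(\pi):\ \pi\text{ is a parsing and }t(\pi)\le T\}.$$
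We may assume that $T$ is an integer with $0\le T\le n\,t_{\max}$.

> **Theorem.** There is an algorithm that either correctly reports that no parsing meets the budget, or computes a parsing $\pi$ with
> $$s(\pi)\le\varphi^*+s_{\max}\qquad\text{and}\qquad t(\pi)\le T+t_{\max}.$$
> It takes $O(n\log n\,\log(n\,s_{\max}t_{\max}))$ time and $O(n)$ space.

For the usual encoders $s_{\max},t_{\max}=O(\log n)$, and the time is $O(n\log^2n)$. The assumptions are symmetric in $s$ and $t$, so the budget may be placed on size instead.

### Previous work

The best previous result known to me is the main theorem of Farruggia, Ferragina, Frangioni and Venturini [1, Theorem 5]. It is the statement above with $T+2t_{\max}$ in place of $T+t_{\max}$. Their proof has three parts.

1. They solve the Lagrangian dual exactly, by the cutting-plane method of Handler and Zang [2]. The number of iterations is bounded by a theorem of Mehlhorn and Ziegelmann [3].
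2. They join a prefix of one Lagrangian-optimal path to a suffix of another. Two lemmas, each proved by cases, bound the Lagrangian loss of such a swap and the difference between consecutive swaps. A third lemma combines them.
3. They compute shortest paths in a pruned graph, regenerating its edges in every iteration. This uses an adaptation, whose details are deferred, of the forward-star generator of Ferragina, Nitto and Venturini. That generator is the main technical construction of [4].

Comparisons here refer to the arXiv text of [1]. I have not been able to consult its published versions or the engineering follow-up [5].

### What is new

Each of the three parts is replaced by something simpler.

1. The dual is never solved. Integer bisection gives paths that are optimal for two *adjacent* multipliers, and this suffices.
2. The *budget* decides which prefix is paired with each suffix, and the two pieces may overlap or leave a gap. The time bound then holds by construction. The size bound is one chain of inequalities, with no cases. This is also what saves one $t_{\max}$.
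3. No forward-star generator is needed. The whole parsing graph, with both costs, fits in $O(\log n)$ strings of at most $2n$ bits. We compute these once and store them.

Several ingredients are borrowed. Patching two Lagrangian solutions is a standard method [6], as is bisecting to two nearby multipliers (see the account in [7]). Joining a prefix to a suffix comes from [1]. Keeping only the longest edge of each cost comes from [4], and using one sliding window per cost threshold comes from [8]. Unary coding of a monotone sequence is classical, and Sadakane [9] uses it in the same way for LCP arrays.

## 2. Proof of the theorem

Regard an edge $(a,b)$ as the interval $[a,b)$. A multiset of edges *covers* $[i,n)$ if the union of its intervals contains $[i,n)$.

**Lemma 1 (trimming).** *If $X$ covers $[i,n)$, there is a path $\pi$ from $i$ to $n$ with $s(\pi)\le s(X)$ and $t(\pi)\le t(X)$.*

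*Proof.* Start at $i$. From a vertex $v<n$, choose $(a,b)\in X$ with $a\le v<b$, and move to $b$. By nesting, $(v,b)$ is an edge that costs no more than $(a,b)$. No member of $X$ is chosen twice. ∎

The next lemma involves only a single objective. It is proved in Section 3.

**Lemma 2 (shortest paths).** *After $O(n\log^2n)$ preprocessing time, the following is possible. Given nonnegative integers $\alpha,\beta$ of $O(1)$ words, a parsing minimizing $\alpha s+\beta t$ can be found, with its edge costs, in $O(n\log n)$ time. The codewords of any given parsing can also be found in $O(n\log n)$ time. The total space is $O(n)$.*

### Step 1: bisect

Put $M=T+1$ and $K=Mns_{\max}+1$. For an integer $k\ge0$, define
$$w_k=Ms+kt,$$
and let $P_k$ be the parsing of minimum $w_k$ returned by Lemma 2.

The parsing $P_0$ minimizes $s$. So if $t(P_0)\le T$, return it.

The parsing $P_K$ minimizes $t$, because $K$ exceeds any difference in $Ms$ between two parsings. So if $t(P_K)>T$, report that the budget cannot be met.

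Otherwise bisect the range $0,\dots,K$, keeping $t(P_k)>T$ at its lower end and $t(P_k)\le T$ at its upper end. This ends with an integer $k$ and parsings $A=P_k$ and $B=P_{k+1}$ such that
$$t(B)\le T<t(A).$$

### Step 2: splice

Write $A[u,v]$ and $B[u,v]$ for subpaths, and $+$ for multiset union. Let $0=y_0<y_1<\dots<y_q=n$ be the vertices of $B$. For $r=0,\dots,q$, let $x_r$ be the first vertex of $A$ for which
$$U_r=A[0,x_r]+B[y_r,n]$$
has time greater than $T$.

This vertex exists because $t(A)>T$, and it is not $0$ because $t(B)\le T$. Deleting the last edge of $A[0,x_r]$ from $U_r$ brings the time within budget, so
$$T<t(U_r)\le T+t_{\max}\qquad\text{for every }r.\tag{1}$$
A shorter suffix of $B$ needs at least as long a prefix of $A$, so $x_0\le x_1\le\dots\le x_q$.

We have $x_0>y_0=0$ and $x_q\le y_q=n$. Fix the least $r$ with $x_r\le y_r$. Then $r\ge1$ and $x_{r-1}>y_{r-1}$, so $U_{r-1}$ covers $[0,n)$.

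**Return the parsing $\pi$ obtained by trimming $U_{r-1}$.**

### The two bounds

Lemma 1 and (1) give $t(\pi)\le T+t_{\max}$.

For the size, consider the edges of $A+B$ that $U_r$ leaves unused:
$$V=B[0,y_r]+A[x_r,n].$$
Since $x_r\le y_r$, they cover $[0,n)$. Lemma 1 and the optimality of $A$ give $w_k(V)\ge w_k(A)$. As $U_r+V=A+B$, it follows that $w_k(U_r)\le w_k(B)$.

Let $\pi^*$ be a parsing within budget with $s(\pi^*)=\varphi^*$. Using (1) and the optimality of $B$ for $w_{k+1}$, we obtain
$$Ms(U_r)+kT\ \le\ w_k(U_r)\ \le\ w_k(B)\ \le\ w_{k+1}(B)\ \le\ w_{k+1}(\pi^*)\ \le\ M\varphi^*+(k+1)T.$$
Thus $s(U_r)\le\varphi^*+T/M<\varphi^*+1$. Sizes are integers, so $s(U_r)\le\varphi^*$.

Finally, $x_{r-1}\le x_r$, so $U_{r-1}$ is contained in $U_r$ plus the single edge $(y_{r-1},y_r)$. Hence
$$s(\pi)\le s(U_{r-1})\le\varphi^*+s_{\max}.$$

### Time and space

Step 1 makes $O(\log K)=O(\log(n\,s_{\max}t_{\max}))$ calls to Lemma 2 and keeps $O(1)$ parsings at a time. All numbers are polynomially bounded in $n\,s_{\max}t_{\max}$, so they occupy $O(1)$ words. Step 2 takes $O(n)$ time, since $x_r$, $y_r$ and the trimming all move only to the right. Preprocessing and recovering the codewords of $\pi$ take $O(n\log^2n)$ time, which is within the stated bound. ∎

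## 3. Proof of Lemma 2

We use the following standard result [10, 11]. In $O(n\log n)$ time and $O(n)$ space, one can sort the suffixes of $S$ and compute the array $h$, where $h[a]$ is the length of the longest common prefix of the suffixes of ranks $a-1$ and $a$.

Set $s(i,j)=t(i,j)=\infty$ if $i<j$ and $(i,j)$ is not an edge.

### Evaluating edges

A *pass* visits $i=0,\dots,n-1$ in order. While at $i$, it may ask for the codeword and costs of any pair $(i,j)$. We claim that a pass with $O(n)$ queries takes $O(n\log n)$ time and $O(n)$ space.

Literals are immediate. For a copy, the suffixes beginning with $S[i..j)$ occupy the maximal rank interval $[a,b]$ that contains the rank of suffix $i$ and satisfies $h[a+1],\dots,h[b]\ge j-i$. A binary tree of range minima over $h$ finds $a$ and $b$ in $O(\log n)$ time.

A second binary tree, of range maxima, holds each position $p<i$ at the rank of its suffix, and $-\infty$ elsewhere. It needs one update whenever $i$ advances. Its maximum over $[a,b]$ is the nearest earlier occurrence of $S[i..j)$, or $-\infty$ if there is none. Updates and queries take $O(\log n)$ time, which proves the claim.

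In particular, one pass finds the codewords of a given parsing.

### Storing the graph

For $f\in\{s,t\}$ and an integer $c$, let $R_{f,c}(i)$ be the largest $j>i$ with $f(i,j)\le c$, or $i$ if there is none. Abbreviate it to $R(i)$. By nesting, for $j>i$,
$$f(i,j)\le c\iff j\le R(i).\tag{2}$$
Also $R(i)\le R(i+1)$. This is trivial if $R(i)\le i+1$, and otherwise $(i+1,R(i))$ is nested in $(i,R(i))$.

Therefore one pass computes $R$. Start with $j=0$ and, for each $i$ in turn, do the following:

> Set $j\leftarrow\max(j,i)$. While $j<n$ and $f(i,j+1)\le c$, increase $j$ by one. Set $R(i)\leftarrow j$.

At most $n$ cost tests succeed and at most $n$ fail. Store each difference $R(i+1)-R(i)$ in unary, as that many zeros followed by a one. This takes at most $2n$ bits. Starting from $R(n)=n$, a backward scan recovers $R(n-1),\dots,R(0)$ in $O(n)$ total time.

Do this for both choices of $f$ and for every value $c$ that $f$ takes on an edge, in increasing order. These values need not be known beforehand. By nesting, the least edge cost above $c$ is the least finite cost $f(i,R(i)+1)$ rejected during the pass for $c$, so we can begin with an extra pass for $c=-1$.

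There are $O(\log n)$ passes, taking $O(n\log^2n)$ time in all. The stored strings occupy $O(n\log n)$ bits, which is $O(n)$ words.

### Finding a shortest path

Let $w=\alpha s+\beta t$, and let $D(i)$ be the least $w$-cost of a path from $i$ to $n$. A path from $i$ to $n$ covers $[i',n)$ for every $i'\ge i$. So $D$ is nonincreasing, by Lemma 1.

Let $J(i)$ be the set of stored values $R_{f,c}(i)$ that exceed $i$. An edge $(i,j)$ of size $c$ and time $c'$ can be extended to the endpoint
$$\min\{R_{s,c}(i),\,R_{t,c'}(i)\}\in J(i).$$
By (2) this raises neither cost, and it does not raise the value of $D$ at the endpoint. Hence
$$D(n)=0,\qquad D(i)=\min_{j\in J(i)}\bigl(w(i,j)+D(j)\bigr).$$

Evaluate this recurrence for $i=n-1,\dots,0$, scanning all the bit strings backwards together. By (2), $f(i,j)$ is the least stored $c$ with $R_{f,c}(i)\ge j$. Each of the two lists $(R_{s,c}(i))_c$ and $(R_{t,c}(i))_c$ is nondecreasing in $c$. Merging them therefore gives $J(i)$, with both costs of each of its edges, in $O(\log n)$ time.

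Record a minimizing edge and its costs at each $i$, and follow these edges from $0$. This gives a shortest parsing in $O(n\log n)$ time and $O(n)$ space. ∎
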